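\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\acts}{\curvearrowright}
\newcommand{\symd}{\mathbin{\triangle}}

\begin{document}

\title{Measurable F{\o}lner tilings from a single F{\o}lner set}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short self-contained proof of the theorem of Conley, Jackson, Kerr, Marks, Seward,
and Tucker-Drob that a free probability-measure-preserving action of a countable amenable group
has, off a null set, a Borel tiling with finitely many arbitrarily invariant shapes.
The tiles are cut from translates of one F{\o}lner set in one greedy pass, and the remaining
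points are attached to them by an eviction process whose convergence follows from Fatou's lemma.
No multiscale quasitilings, Banach densities, or augmenting paths are needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a nonempty finite subset of a countable group $G$ and let $\delta>0$. A finite set
$F\subseteq G$ is called {\it $(K,\delta)$-invariant} when $|KF\symd F|<\delta|F|$, and $G$ is
{\it amenable} when such sets exist for all $K$ and $\delta$. Much of the ergodic theory of
amenable groups depends on cutting orbits into pieces of this kind. The Rokhlin lemma of
Ornstein and Weiss \cite{OrnWei87} does so for a free p.m.p.\ (probability-measure-preserving)
action, leaving a remainder of small measure. Downarowicz, Huczek, and Zhang \cite{DowHucZha19}
found that the group itself can be tiled with finitely many $(K,\delta)$-invariant shapes and no
remainder. Conley, Jackson, Kerr, Marks, Seward, and Tucker-Drob \cite[Theorem~3.6]{CJKMST18}
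then proved that for free p.m.p.\ actions the remainder can be made null, and deduced that the
crossed product of a generic free minimal Cantor action of an infinite amenable group is
$\mathcal Z$-stable. Our purpose is to give a simpler proof of their tiling theorem, which
appears below as Theorem~\ref{T-main}.

The proof in \cite{CJKMST18} consists of a packing step and a matching step. The first runs the
Ornstein--Weiss construction through a hierarchy of F{\o}lner sets, controlling at each level
the Banach density and the approximate invariance of the region covered so far. The second uses
a further, symmetric F{\o}lner set to define an expanding bipartite graph, and matches the
uncovered points into the tiles by the augmenting path method of Lyons--Nazarov \cite{LyoNaz11}
and Elek--Lippner \cite{EleLip10}.

Later work has strengthened the theorem in several directions. Clopen tilings were obtained for
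groups of subexponential growth in \cite{DowZha23}, and Borel tilings for actions of finite
asymptotic separation index in \cite{CJMST23}. Elek and Tim\'ar developed F{\o}lner packings and
tilings for bounded-degree graphs \cite{EleTim23,EleTim24}. Bernshteyn, Bowen, and Weilacher
\cite{BerBowWei26} gave a randomized construction of matchings in unbalanced bipartite graphs
which does not need the measure to be invariant. Recently Glasner and Liu \cite{GlaLiu26} proved
dynamical comparison for all actions of countably infinite amenable groups on compact
zero-dimensional spaces, which by \cite{KerSza20} gives clopen tilings for free Cantor actions.
Elek and Tim\'ar \cite{EleTim26} combined that method with their randomized packings to obtain
Borel tilings with no exceptional set. These last results go beyond Theorem~\ref{T-main}, and we
do not recover them. As routes to Theorem~\ref{T-main}, however, they require both a packing
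theorem and the Glasner--Liu comparison argument.

We keep the division into packing and matching, which goes back to \cite{DowHucZha19}, and
replace the argument for each part.
\begin{enumerate}
\item[(i)] Fix one F{\o}lner set $F$ and inspect each translate $Fx$ once. Make its uncovered part
a tile if that part is approximately invariant and has more than $\eps|F|$ points. A translate
is rejected only if it is almost covered or contains many boundary points of accepted
translates. Integrating this alternative gives Hall's inequality for the uncovered points.
\item[(ii)] Reserve a few seats in each tile. Each uncovered point tries the nearby seats in
cyclic order, always evicting the occupant, and moves on only when it is evicted in turn. The
points which never settle end up occupying all seats near them. A strict Hall inequality allows
this only for a null set.
\end{enumerate}
Amenability is used once, to choose $F$, and nothing is assumed beyond basic measure theory.

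Both parts have antecedents. The pass in (i) modifies the basic step of Ornstein and Weiss (see
\cite[Lemma~3.3]{CJKMST18}), which accepts a translate when more than $(1-\eps)|F|$ of its points
are uncovered. That rule is only guaranteed to cover a proportion $\eps$ of the space, which is
why it has to be repeated at many scales. Extracting approximately invariant sets from whatever
remains uncovered is an idea of Connes, Feldman, and Weiss \cite{ConFelWei81}, and charging the
boundaries of disjointified sets to the original sets is familiar from graph partitioning, as in
\cite{HKNO09}. The eviction rule in (ii) is that of cuckoo hashing \cite{PagRod04}, and the cyclic
order is that of rotor-routing \cite{HLMPPW08}. Its analysis is in the spirit of the treatment of
the Gale--Shapley algorithm by Hoffman, Holroyd, and Peres \cite{HofHolPer06}. What we add is the
acceptance rule in (i), the direct passage from it to Hall's inequality, and the convergence
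argument in (ii).

Section~\ref{S-matchings} treats the matching (Proposition~\ref{P-match}).
Section~\ref{S-tilings} constructs the packing (Lemma~\ref{L-pack}) and deduces
Theorem~\ref{T-main}.

\section{Matchings by eviction}\label{S-matchings}

Throughout, $G$ is a countable group acting by measure-preserving Borel automorphisms on a
standard probability space $(X,\mu)$. We regard $X$ as a Borel subset of $[0,1]$, so that it has
a Borel linear order. A Borel partial injection of $X$ which keeps each point in its orbit
preserves measure, since its domain splits into countably many Borel sets on each of which it
agrees with a group element.

With the stronger hypothesis that $\mu(UA\cap Z)\geq c\mu(A)$ for a fixed $c>1$, the following is
a case of the Lyons--Nazarov theorem in the form of \cite[Proposition~2.1]{CJKMST18}. The proof
here has no use for such a constant.

\begin{proposition}\label{P-match}
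Let $Y,Z\subseteq X$ be Borel and let $U\subseteq G$ be finite and nonempty. Suppose that
$\mu(UA\cap Z)>\mu(A)$ for every Borel set $A\subseteq Y$ of positive measure. Then there are a
null Borel set $N\subseteq Y$ and a Borel injection $\rho\colon Y\setminus N\to Z$ such that
$\rho(y)\in Uy$ for all $y\in Y\setminus N$.
\end{proposition}

\begin{proof}
Write $U=\{g_0,\dots,g_{k-1}\}$ and read indices modulo $k$. Call the points of $Z$ {\it seats}.
Initially every $y\in Y$ is standing and has a counter set to $0$. At step $n=0,1,2,\dots$, each
standing $y$ whose counter is congruent to $n$ modulo $k$ increases its counter by one and, if
$g_ny\in Z$, takes the seat $g_ny$. The previous occupant of that seat, if any, stands up. Since
$y\mapsto g_ny$ is injective, no two points take the same seat at the same step. The seating
after step $n$ is therefore a Borel partial injection $\rho_n$ from $Y$ to $Z$ with
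$\rho_n(y)\in Uy$. Note that a seat, once taken, is never empty again.

Say that $y$ {\it settles} if it remains in one seat from some step on, and call this seat
$\rho(y)$. The set $N$ of points of $Y$ which do not settle is Borel, and $\rho$ is a Borel
injection on $Y\setminus N$. We must show that $N$ is null.

A point $y\in N$ is standing infinitely often, and a standing point increases its counter within
$k$ steps. So the counter of $y$ runs through all natural numbers, and $y$ takes each seat in
$Uy\cap Z$ infinitely often. Thus every $z\in UN\cap Z$ is occupied from some step on, but no
point settles there. Only points of the finite set $U^{-1}z$ ever occupy $z$, and those occupants
which are not in $N$ settle elsewhere. Hence $z\in\rho_n(N)$ for all large $n$. By Fatou's lemma,
\[
\mu(UN\cap Z)\leq\liminf_{n\to\infty}\mu(\rho_n(N))\leq\mu(N),
\]
and so $\mu(N)=0$ by hypothesis.
\end{proof}

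\section{Greedy packings and F{\o}lner tilings}\label{S-tilings}

From now on the action is free. Passing to an invariant conull Borel set if necessary, we take
this to mean that every stabilizer is trivial. Given a nonempty finite set $K\subseteq G$, we
write
\[
\partial T=\{y\in T: Ky\not\subseteq T\}
\]
for finite $T\subseteq X$. Since $|KT|\geq|T|$ and $KT\setminus T\subseteq K\partial T$, we have
\begin{equation}\label{E-boundary}
|KT\symd T|\leq2|KT\setminus T|\leq2|K||\partial T|.
\end{equation}

A {\it Borel packing} is a family of pairwise disjoint sets $T_c=S_cc$, called {\it tiles}, where
$c$ ranges over a Borel set $C\subseteq X$ and $c\mapsto S_c$ is a Borel map into a finite
collection of finite subsets of $G$. For Borel sets $E\subseteq X$ and $C'\subseteq C$ we have
\begin{equation}\label{E-count}
\mu\Big(E\cap\bigcup_{c\in C'}T_c\Big)=\int_{C'}|E\cap T_c|\,d\mu(c),
\end{equation}
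because the set on the left is the disjoint union over $g\in G$ of the sets
$g\{c\in C': g\in S_c,\ gc\in E\}$.

The next lemma produces a packing in which every set of uncovered points has a much larger union
of tiles nearby.

\begin{lemma}\label{L-pack}
Suppose that $G$ is infinite and amenable. Let $K\subseteq G$ be finite and nonempty and let
$0<\eps<1$. Then there are a Borel packing $(T_c)_{c\in C}$ and a nonempty finite set
$U\subseteq G$ such that, with $Y=X\setminus\bigcup_{c\in C}T_c$,
\begin{enumerate}
\item[\rm (i)] $|\partial T_c|<\eps|T_c|$ and $\eps|T_c|\geq1$ for all $c\in C$;
\item[\rm (ii)] for every Borel set $A\subseteq Y$ there is a Borel set $C'\subseteq C$ such that
$B=\bigcup_{c\in C'}T_c$ satisfies $B\subseteq UA$ and $(1-\eps)\mu(A)\leq2\eps\mu(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $G$ is infinite, a sufficiently late term $F$ of a F{\o}lner sequence satisfies
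\[
|F|\geq\eps^{-2}\quad\text{and}\quad|D|\leq\eps^3|F|,
\qquad\text{where } D=\bigcup_{s\in K}(F\symd s^{-1}F).
\]
Observe that if $s\in K$ and exactly one of the points $y$ and $sy$ lies in $Fx$, then $y\in Dx$.

Partition $X$ into Borel sets $P_0,P_1,\dots$ so that for each $n$ the sets $Fx$ with $x\in P_n$
are pairwise disjoint. To do this (as in \cite{KecSolTod99}), list the intervals with rational
endpoints as $I_0,I_1,\dots$ and put $x$ in $P_n$ for the least $n$ with
$I_n\cap F^{-1}Fx=\{x\}$. Define recursively
\begin{align*}
T_x&=Fx\setminus\bigcup_{m<n}FC_m\qquad\text{for }x\in P_n,\\
C_n&=\{x\in P_n: |T_x|>\eps|F|\text{ and }|\partial T_x|<\eps|T_x|\},
\end{align*}
and let $C=\bigcup_nC_n$. Then $(T_c)_{c\in C}$ is a Borel packing which satisfies (i), and
$Y=X\setminus FC$.

We claim that
\begin{equation}\label{E-key}
|Y\cap Fx|\leq\eps|F|+\eps^{-1}|DC\cap Fx|\qquad\text{for all }x\in X.
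\end{equation}
The set $Y\cap Fx$ is contained in $T_x$, and it is empty if $x\in C$. So we may assume that
$x\notin C$ and $|T_x|>\eps|F|$, in which case $|T_x|\leq\eps^{-1}|\partial T_x|$. Let
$y\in\partial T_x$ and pick $s\in K$ with $sy\notin T_x$. Either $sy\notin Fx$, and then
$y\in Dx$, or $sy$ lies in one of the sets $Fc$ removed in forming $T_x$, and then $y\in Dc$.
Hence $|\partial T_x|\leq|D|+|DC\cap Fx|$, and \eqref{E-key} follows since
$\eps^{-1}|D|\leq\eps|F|$.

To prove (ii), set $V=(F\cup D)^{-1}FF^{-1}$ and $U=FV$. Given $A$, take $C'=C\cap VA$, so that
$B\subseteq FC'\subseteq UA$. Suppose that $Fx$ meets $A$. Then $C'$ contains every $c\in C$ for
which $Fc$ or $Dc$ meets $Fx$. It follows that $|F|=|Y\cap Fx|+|B\cap Fx|$ and
$DC\cap Fx=DC'\cap Fx$. Substituting in \eqref{E-key} and using $A\subseteq Y$, we get
\[
(1-\eps)|A\cap Fx|\leq\eps|B\cap Fx|+\eps^{-1}|DC'\cap Fx|.
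\]
This also holds when $Fx$ misses $A$, so we may integrate it over $X$. As
$\int|E\cap Fx|\,d\mu(x)=|F|\mu(E)$ for every Borel set $E$, the result is
\[
(1-\eps)\mu(A)\leq\eps\mu(B)+\eps^{-1}\mu(DC').
\]
Finally, every tile has more than $\eps|F|$ points, so \eqref{E-count} gives
$\mu(DC')\leq\eps^3|F|\mu(C')\leq\eps^2\mu(B)$. This proves (ii).
\end{proof}

We can now prove the tiling theorem.

\begin{theorem}[{\cite[Theorem~3.6]{CJKMST18}}]\label{T-main}
Let $G\acts(X,\mu)$ be a free p.m.p.\ action of a countable amenable group on a standard
probability space, let $K\subseteq G$ be finite and nonempty, and let $\delta>0$. Then there are
a $G$-invariant conull Borel set $X'\subseteq X$, Borel sets $X_1,\dots,X_m\subseteq X'$, and
$(K,\delta)$-invariant finite sets $F_1,\dots,F_m\subseteq G$ such that the sets $F_ic$, for
$1\leq i\leq m$ and $c\in X_i$, partition $X'$.
\end{theorem}

\begin{proof}
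If $G$ is finite, take $F_1=G$ and let $X_1$ consist of the least point of each orbit. Otherwise,
choose $0<\eps\leq1/4$ with $10|K|\eps\leq\delta$, and let $(T_c)_{c\in C}$, $U$, and $Y$ be as
in Lemma~\ref{L-pack}. Let $Z$ be the Borel set consisting of the $\lfloor4\eps|T_c|\rfloor$
least points of each tile $T_c$. Since $\eps|T_c|\geq1$,
\[
3\eps|T_c|\leq|Z\cap T_c|\leq4\eps|T_c|.
\]
If $A\subseteq Y$ is Borel and $B$ is as in Lemma~\ref{L-pack}(ii), then by \eqref{E-count}
\[
\mu(UA\cap Z)\geq\mu(B\cap Z)\geq3\eps\mu(B)\geq\tfrac32(1-\eps)\mu(A)\geq\tfrac98\mu(A).
\]
Proposition~\ref{P-match} thus provides a null Borel set $N\subseteq Y$ and a Borel injection
$\rho\colon Y\setminus N\to Z$ with $\rho(y)\in Uy$.

The set $X'=X\setminus GN$ is Borel, invariant, and conull. As $\rho$ keeps each point in its
orbit, $X'$ is partitioned by the sets
\[
T_c'=T_c\cup\rho^{-1}(T_c),\qquad c\in C\cap X'.
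\]
We have $\partial T_c'\subseteq\partial T_c\cup\rho^{-1}(T_c)$ and
$|\rho^{-1}(T_c)|\leq|Z\cap T_c|$, so $|\partial T_c'|<5\eps|T_c'|$. By \eqref{E-boundary},
$|KT_c'\symd T_c'|<\delta|T_c'|$. By freeness, the shape $\{g\in G: gc\in T_c'\}$ is therefore
$(K,\delta)$-invariant. This shape is a Borel function of $c$, and it is contained in
$S_c\cup U^{-1}S_c$, where $T_c=S_cc$. Hence only finitely many shapes $F_1,\dots,F_m$ occur, and
we let $X_i$ be the set of those $c\in C\cap X'$ whose shape is $F_i$.
\end{proof}

\begin{remark}
The same argument tiles the group itself with finitely many $(K,\delta)$-invariant shapes, as in
\cite{DowHucZha19}. Take $X=G$ with counting measure and let the sets $P_n$ be singletons. The
computations above give $|UA\cap Z|\geq|A|$ for all finite $A\subseteq Y$. In place of
Proposition~\ref{P-match} one applies Hall's theorem \cite{Hal48}, by which a family of finite
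sets has distinct representatives provided that, for every $n$, any $n$ of its members together
contain at least $n$ points.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BerBowWei26}
A. Bernshteyn, M. Bowen, and F. Weilacher.
Measurable matchings in unbalanced graphs. arXiv:2606.11558.

\bibitem{CJKMST18}
C. T. Conley, S. C. Jackson, D. Kerr, A. S. Marks, B. Seward, and R. D. Tucker-Drob.
F{\o}lner tilings for actions of amenable groups.
{\it Math.\ Ann.} {\bf 371} (2018), 663--683. arXiv:1704.00699.

\bibitem{CJMST23}
C. T. Conley, S. C. Jackson, A. S. Marks, B. Seward, and R. D. Tucker-Drob.
Borel asymptotic dimension and hyperfinite equivalence relations.
{\it Duke Math.\ J.} {\bf 172} (2023), 3175--3226.

\bibitem{ConFelWei81}
A. Connes, J. Feldman, and B. Weiss.
An amenable equivalence relation is generated by a single transformation.
{\it Ergodic Theory Dynam.\ Systems} {\bf 1} (1981), 431--450.

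\bibitem{DowHucZha19}
T. Downarowicz, D. Huczek, and G. Zhang. Tilings of amenable groups.
{\it J. Reine Angew.\ Math.} {\bf 747} (2019), 277--298.

\bibitem{DowZha23}
T. Downarowicz and G. Zhang.
Symbolic extensions of amenable group actions and the comparison property.
{\it Mem.\ Amer.\ Math.\ Soc.} {\bf 281} (2023), no.~1390.

\bibitem{EleLip10}
G. Elek and G. Lippner.
Borel oracles. An analytical approach to constant-time algorithms.
{\it Proc.\ Amer.\ Math.\ Soc.} {\bf 138} (2010), 2939--2947.

\bibitem{EleTim23}
G. Elek and \'A. Tim\'ar. Strong almost finiteness. arXiv:2308.14554.

\bibitem{EleTim24}
G. Elek and \'A. Tim\'ar. Uniform Borel amenability. arXiv:2408.12565.

\bibitem{EleTim26}
G. Elek and \'A. Tim\'ar.
The almost finite--purely infinite dichotomy for minimal amenable ample groupoids.
arXiv:2610.06713.

\bibitem{GlaLiu26}
E. Glasner and C. Liu.
Comparison and almost finiteness for actions of amenable groups. arXiv:2609.23702.

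\bibitem{Hal48}
M. Hall, Jr. Distinct representatives of subsets.
{\it Bull.\ Amer.\ Math.\ Soc.} {\bf 54} (1948), 922--926.

\bibitem{HKNO09}
A. Hassidim, J. A. Kelner, H. N. Nguyen, and K. Onak.
Local graph partitions for approximation and testing.
In: {\it 50th Annual IEEE Symposium on Foundations of Computer Science} (2009), 22--31.

\bibitem{HofHolPer06}
C. Hoffman, A. E. Holroyd, and Y. Peres. A stable marriage of Poisson and Lebesgue.
{\it Ann.\ Probab.} {\bf 34} (2006), 1241--1272.

\bibitem{HLMPPW08}
A. E. Holroyd, L. Levine, K. M\'esz\'aros, Y. Peres, J. Propp, and D. B. Wilson.
Chip-firing and rotor-routing on directed graphs.
In: {\it In and Out of Equilibrium 2}, Birkh\"auser, Basel, 2008, 331--364.

\bibitem{KecSolTod99}
A. S. Kechris, S. Solecki, and S. Todorcevic. Borel chromatic numbers.
{\it Adv.\ Math.} {\bf 141} (1999), 1--44.

\bibitem{KerSza20}
D. Kerr and G. Szab\'o. Almost finiteness and the small boundary property.
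{\it Comm.\ Math.\ Phys.} {\bf 374} (2020), 1--31.

\bibitem{LyoNaz11}
R. Lyons and F. Nazarov. Perfect matchings as IID factors on non-amenable groups.
{\it European J. Combin.} {\bf 32} (2011), 1115--1125.

\bibitem{OrnWei87}
D. S. Ornstein and B. Weiss. Entropy and isomorphism theorems for actions of amenable groups.
{\it J. Analyse Math.} {\bf 48} (1987), 1--141.

\bibitem{PagRod04}
R. Pagh and F. F. Rodler. Cuckoo hashing.
{\it J. Algorithms} {\bf 51} (2004), 122--144.

\end{thebibliography}
\end{document}
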